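\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The least prime in an arithmetic progression]
{A short proof of a lower bound for the least prime in an arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positive integer $k$, let $P(k)$ be the largest of the least primes in the reduced residue classes modulo $k$. Li, Pratt, and Shakan proved that $P(k)\gg\phi(k)\log k\log_2k\log_4k/\log_3k$ when $k$ does not have too many prime factors. We give a short, self-contained proof that
$$P(k)>\tfrac1{100}\,\phi(k)\log k\log_2k$$
for every large $k$. A bound of this order was recently obtained by Shatunov. We use the sieve weights introduced by OpenAI for long gaps between primes, but truncate them logarithmically instead of sharply. With this change no tail estimates are needed, and the total mass of the weights never has to be evaluated.
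\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For coprime positive integers $k$ and $\ell$, write $p(k,\ell)$ for the first prime in the class $\ell\pmod k$, and put
\begin{align*}
P(k):=\max_{(\ell,k)=1}p(k,\ell).
\end{align*}
By Linnik's theorem \cite{Li}, $P(k)$ is bounded by a fixed power of $k$. The truth is expected to be $k^{1+o(1)}$, as conjectured by Chowla \cite{Cho}.

We are concerned with lower bounds. Let $\log_n$ be the $n$-fold iterate of the logarithm. The prime number theorem gives $P(k)\geq(1+o(1))\phi(k)\log k$. Pomerance \cite{Po} gained a factor of order $\log_2k\log_4k/(\log_3k)^2$ for almost all $k$. Ford, Green, Konyagin, Maynard, and Tao \cite{Fo} gained a further $\log_3k$ for moduli free of small prime factors. Li, Pratt, and Shakan \cite{LPS} then showed that
\begin{align}\label{LPS bound}
P(k)\gg\phi(k)\log k\log_2k\log_4k/\log_3k
\end{align}
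for almost all $k$; their precise result is Corollary \ref{cor} below. Its proof uses smooth number estimates, Maynard's uniform sieve estimates \cite{Ma2}, a form of the Bombieri--Vinogradov theorem, and the hypergraph covering theorem of \cite{Fo}.

A simpler route appeared in 2026. In work on gaps between primes, OpenAI \cite{OA} constructed sieve weights that make many linear forms composite at once. Radomskii \cite[Lemma 3.1]{Ra} extended the construction to forms with very large shifts. Building on Radomskii's proof, Shatunov \cite{Sh} showed that $P(k)\gg\phi(k)\log k\log_2k$ for all large $k$. For the moduli considered in \cite{LPS}, he gained another factor of $\log_2k\log_4k/(\log_3k)^2$.

The purpose of this paper is to simplify the sieve argument on which these recent results rest. We prove the following theorem from Mertens' theorem, Chebyshev's upper bound, and the divisor bound.

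\begin{theorem}\label{thm}
There is an effectively computable absolute constant $k_0$ such that every integer $k>k_0$ satisfies
$$P(k)>\tfrac1{100}\,\phi(k)\log k\log_2k.$$
\end{theorem}

Since $\log_4k<\log_3k$, this contains the main theorem of \cite{LPS}.

\begin{corollary}[{\cite[Theorem 1.1]{LPS}}]\label{cor}
Let $\epsilon>0$. The bound \eqref{LPS bound} holds, with an effective implied constant, for all sufficiently large $k$ having at most $\exp((\frac12-\epsilon)\log_2k\log_4k/\log_3k)$ distinct prime factors.
\end{corollary}

Apart from its numerical constant, Theorem \ref{thm} is Theorem 1 of \cite{Sh}, and our contribution is the proof. The new step is to change the weights of \cite{OA} from the shape
$$\Bigg(\sum_{d_1\cdots d_r\leq D}\lambda_{d_1}\cdots\lambda_{d_r}\,\psi_{d_1,\ldots,d_r}\Bigg)^2$$
to the shape
$$\Bigg(\sum_{\substack{d_1\cdots d_r\leq D\\ d_1,\ldots,d_r\leq R}}\lambda_{d_1}\cdots\lambda_{d_r}\,\psi_{d_1,\ldots,d_r}\log\frac{D}{d_1\cdots d_r}\Bigg)^2,$$
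where the $d_i$ are pairwise coprime and $R$ is so small that $r\log^2R=o(\log^2D)$.

With the sharp cutoff, one has to show that the discarded terms are negligible. In the detailed account in \cite[Section 3]{Ra}, this calls for upper and lower bounds on divisor sums, bounds for moments of the coefficients twisted by a small power of $d$, and a comparison of the total mass with an untruncated product. The logarithm makes all of this unnecessary except for the lower bound on one sum. What replaces it is a first moment inequality, \eqref{first moment}, and a Lipschitz bound, \eqref{Lipschitz}. We also average over reduced residues modulo $k$ from the start, so there is no need to remove the other residues afterwards, as is done in \cite[Lemma 5]{Sh}.

The coefficients $\lambda_d$, the functions $\psi$, and the use of their approximate orthogonality all come from the method of \cite{OA}, which is in turn related to the Maynard--Tao sieve \cite{Ma}. The reduction in Section \ref{first steps} is the one used in \cite{Sh}. Logarithmic cutoffs are classical in sieve theory (see \cite{GPY}), and localizing a quadratic form with a Lipschitz cutoff is familiar from spectral theory \cite[Section 3.1]{CFKS}. Sieve weights on reduced residues appear, for instance, in \cite{HLS}. No result from these works is assumed below.

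\section{Notation and Conventions}

The letter $p$ always denotes a prime. We write $\phi$ and $\mu$ for the functions of Euler and M\"obius, and $\omega(n)$ for the number of distinct prime factors of $n$. For a tuple $\bd=(d_1,\ldots,d_r)$ of positive integers, we put $|\bd|:=d_1\cdots d_r$.

Throughout, $k$ is sufficiently large, and $o(1)$ and $\sim$ refer to the limit $k\to\infty$. All estimates are effective and are uniform in the other variables. We set
\begin{align*}
x:=\log k,\qquad r:=\lfloor x/170\rfloor,\qquad D:=k^{1/8},\qquad R:=\exp(x^{1/3}),
\end{align*}
so that $x^3<R<k/2$, and
\begin{align*}
Q:=\prod_{\substack{p\leq x/10\\ p\nmid k}}p,\qquad\qquad W:=k\prod_{p\leq x^3}p.
\end{align*}

We use three classical facts \cite[Theorems 429, 415, and 315]{HW}:
\begin{align*}
\prod_{p\leq t}\Big(1-\frac1p\Big)\sim\frac{e^{-\gamma}}{\log t}\quad(t\to\infty),\qquad\prod_{p\leq t}p\leq4^t,\qquad2^{\omega(k)}=k^{o(1)}.
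\end{align*}
Here $e^{-\gamma}=0.561\ldots$ lies between $9/17$ and $10/17$. The second fact gives $Q\leq k^{1/5}$, and the third gives $\phi(k)\geq k2^{-\omega(k)}=k^{1-o(1)}$.

\section{Outline of the proof of Theorem \ref{thm}}

This section is for orientation only. We want a reduced residue $\ell\leq k$ such that $\ell+hk$ is composite for all $h$ up to a small multiple of $\frac{\phi(k)}{k}x\log x$. A choice of $\ell\pmod Q$ that is no worse than average deals with all but $r$ values $h_1,\ldots,h_r$.

For each $i$ we form a divisor sum that vanishes when $\ell+h_ik$ has no prime factor up to $R$. The product of these $r$ sums would detect the $\ell$ we want, but its expansion involves moduli far larger than $k$. However, the coefficients can be chosen so that, in mean square, each factor adds at most $17$ to the average logarithm of the modulus. As $17r\leq x/10$ and $\log D=x/8$, inserting the cutoff $\log(D/d_1\cdots d_r)$ produces a function $G(\ell)$ of root mean square $\gg x\sqrt S$, where $S$ is a normalizing sum.

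If $\ell+h_ik$ has no prime factor up to $R$, the sum over $d_i$ still cancels, except that the cutoff varies with $d_i$. It varies by at most $\log R=x^{1/3}$. Hence such $\ell$ contribute $O(x^{2/3}S)$ to the mean square of $G$. All $r$ indices together contribute $O(x^{5/3}S)$, which is too little to account for the whole mean square.

\section{First Steps towards Theorem \ref{thm}}\label{first steps}

The heart of the matter is the next lemma, a version of \cite[Proposition 1.2]{OA} and \cite[Lemma 5]{Sh}.

\begin{lemma}\label{main}
Let $b$ be an integer, and let
$$\cA:=\{\ell\in\mathbb{Z}:\ k/2<\ell\leq k,\ (\ell,k)=1,\ \ell\equiv b\ (\mathrm{mod}\ Q)\}.$$
If $h_1,\ldots,h_r$ are distinct integers in $[0,x^2]$, then there is an $\ell\in\cA$ for which each of $\ell+h_1k,\ldots,\ell+h_rk$ has a prime factor not exceeding $R$.
\end{lemma}

We first deduce Theorem \ref{thm}. Put
$$y:=\Big\lceil\frac1{100}\frac{\phi(k)}{k}\,x\log x\Big\rceil\leq x^2.$$
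For each $h$, exactly $\phi(Q)$ of the classes $b\pmod Q$ satisfy $(b+hk,Q)=1$. We may therefore fix $b$ so that the number of integers $0\leq h<y$ with $(b+hk,Q)=1$ is at most
\begin{align*}
y\frac{\phi(Q)}{Q}\leq1+\frac{x\log x}{100}\prod_{p\leq x/10}\Big(1-\frac1p\Big)=(e^{-\gamma}+o(1))\frac{x}{100}\leq r.
\end{align*}
Choose distinct integers $h_1,\ldots,h_r\in[0,x^2]$ that include all of these $h$, and take $\ell$ from Lemma \ref{main}.

For every $0\leq h<y$, the integer $\ell+hk$ either shares a factor with $Q$ or is one of the $\ell+h_ik$. In both cases it has a prime factor at most $R$, and since $R<k/2<\ell$ it is composite. These are the first $y$ positive integers in the reduced class $\ell\pmod k$. Thus $P(k)\geq\ell+yk>yk$, which proves Theorem \ref{thm}.

\section{Construction of Sieve Weights}

Fix $b,h_1,\ldots,h_r$ as in Lemma \ref{main}. Let $\cD$ be the set of squarefree positive integers $d\leq R$ that are coprime to $W$. Define
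\begin{align*}
B:=\sum_{\substack{d\in\cD\\ d>1}}\frac1{\phi(d)\log d},\qquad\lambda_1:=1,\qquad\lambda_d:=-\frac1{B\phi(d)\log d}\quad(d\in\cD,\ d>1).
\end{align*}
Sums involving $\lambda_d$ are always restricted to $d\in\cD$. By construction,
\begin{align}\label{cancel}
\sum_d\lambda_d=0,\qquad\qquad\sum_{d>1}|\lambda_d|=1.
\end{align}

\begin{lemma}\label{coefficients}
We have
$$\sum_d\lambda_d^2\,\phi(d)\log d\leq17,\qquad\text{and}\qquad\sum_{d:\ p\mid d}|\lambda_d|\leq\frac2{p-1}\quad\text{for every }p.$$
\end{lemma}

For $1\leq i\leq r$ and $\bd\in\cD^r$, put
\begin{align*}
\psi_{p,i}(\ell):=\begin{cases}1-p&\text{if }p\mid\ell+h_ik,\\ 1&\text{otherwise,}\end{cases}\qquad\psi_\bd:=\prod_{i=1}^r\prod_{p\mid d_i}\psi_{p,i},\qquad\lambda_\bd:=\prod_{i=1}^r\lambda_{d_i}.
\end{align*}
Let $\cT$ be the set of $\bd\in\cD^r$ for which $|\bd|$ is squarefree and at most $D$. If $\bd\in\cT$, then $|\bd|$ has at most $\log D=x/8$ prime factors, and all of them exceed $x^3$. Hence
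\begin{align}\label{few primes}
\sum_{p\,\mid\,|\bd|}\frac1{p-1}\leq\frac1{x^2}\qquad(\bd\in\cT).
\end{align}
The functions $\psi_\bd$ with $\bd\in\cT$ are nearly orthogonal on $\cA$.

\begin{lemma}\label{orthogonal}
Let $X:=\phi(k)/(2Q)$. Uniformly for all real numbers $c_\bd$,
$$\sum_{\ell\in\cA}\Big(\sum_{\bd\in\cT}c_\bd\psi_\bd(\ell)\Big)^2=(1+o(1))X\sum_{\bd\in\cT}c_\bd^2\,\phi(|\bd|).$$
\end{lemma}

Both lemmas are proved in Section \ref{remaining}. Our weight is $G(\ell)^2$, where
\begin{align*}
F(m):=\mu^2(m)\max\Big(\log\frac Dm,\,0\Big),\qquad G(\ell):=\sum_{\bd\in\cD^r}\lambda_\bd F(|\bd|)\psi_\bd(\ell).
\end{align*}
We compare $G$ with the functions
\begin{align*}
G_i(\ell):=\sum_{\substack{\bd\in\cD^r\\ d_i=1}}\lambda_\bd F^*(|\bd|)\psi_\bd(\ell),\qquad\text{where}\quad F^*(m):=\sum_d\lambda_dF(md).
\end{align*}
Both $F(m)$ and $F^*(m)$ vanish unless $m$ is squarefree and at most $D$. Thus only tuples in $\cT$ contribute to $G$ and $G_i$, and Lemma \ref{orthogonal} applies to them.

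\section{Proof of Lemma \ref{main}}

Suppose that $\ell+h_ik$ has no prime factor up to $R$. Then $\psi_{p,i}(\ell)=1$ for all $p\leq R$, so $\psi_\bd(\ell)$ does not depend on $d_i$. Summing over $d_i$ first, we find that $G(\ell)=G_i(\ell)$. If Lemma \ref{main} were false, every $\ell\in\cA$ would have such an index $i$, and so
\begin{align}\label{false}
\sum_{\ell\in\cA}G(\ell)^2\leq\sum_{i=1}^r\sum_{\ell\in\cA}G_i(\ell)^2.
\end{align}
We bound both sides in terms of
$$S:=\sum_{\bd\in\cT}\rho(\bd)>0,\qquad\text{where}\quad\rho(\bd):=\lambda_\bd^2\,\phi(|\bd|)=\prod_{i=1}^r\lambda_{d_i}^2\phi(d_i).$$

We begin with the left side. Fix $i$. A tuple $\bd\in\cT$ is determined by $d_i$ and the tuple $\bd'\in\cT$ obtained on replacing $d_i$ by $1$, and $\rho(\bd)=\rho(\bd')\lambda_{d_i}^2\phi(d_i)$. By Lemma \ref{coefficients},
\begin{align}\label{first moment}
\sum_{\bd\in\cT}\rho(\bd)\log d_i\leq S\sum_d\lambda_d^2\,\phi(d)\log d\leq17S.
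\end{align}
On $\cT$ we have $F(|\bd|)=\log D-\sum_i\log d_i$, and therefore
$$\sum_{\bd\in\cT}\rho(\bd)F(|\bd|)\geq\Big(\frac x8-17r\Big)S\geq\frac{xS}{40}.$$
Lemma \ref{orthogonal} and the Cauchy--Schwarz inequality now give
\begin{align}\label{lower}
\sum_{\ell\in\cA}G(\ell)^2\gg X\sum_{\bd\in\cT}\rho(\bd)F(|\bd|)^2\geq\frac XS\Big(\frac{xS}{40}\Big)^2\gg x^2XS.
\end{align}

We turn to the right side. Let $m=|\bd|$ with $\bd\in\cT$. By \eqref{cancel},
$$F^*(m)=\sum_{d>1}\lambda_d\big(F(md)-F(m)\big).$$
If $(d,m)=1$, then $|F(md)-F(m)|\leq\log d\leq\log R$. For the other $d$ we use the trivial bound $|F(md)-F(m)|\leq\log D$. From \eqref{cancel}, Lemma \ref{coefficients}, and \eqref{few primes}, we obtain
\begin{align}\label{Lipschitz}
|F^*(m)|\leq\log R+\log D\sum_{p\mid m}\frac2{p-1}\leq x^{1/3}+1.
\end{align}
Applying Lemma \ref{orthogonal} to each $G_i$ yields
\begin{align}\label{upper}
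\sum_{i=1}^r\sum_{\ell\in\cA}G_i(\ell)^2\ll rx^{2/3}XS\leq x^{5/3}XS.
\end{align}
For large $k$, the bounds \eqref{lower} and \eqref{upper} contradict \eqref{false}. This proves Lemma \ref{main}.

\section{Proofs of Lemmas \ref{coefficients} and \ref{orthogonal}}\label{remaining}

\begin{proof}[Proof of Lemma \ref{coefficients}]
The first sum equals $1/B$, so we need a lower bound for $B$. To each positive integer $n$, attach the product $d$ of the distinct primes that divide $n$ but not $W$. The sum of $1/n$ over all $n$ with a given $d$ is $W/(\phi(W)\phi(d))$. If $x<n\leq R$, then $d\in\cD$ and $\log n\geq\max(\log d,\log x)$. Hence
$$\sum_{x<n\leq R}\frac1{n\log n}\leq\frac W{\phi(W)}\Big(B+\frac1{\log x}\Big).$$
The left side is $\log_2R-\log_2x+O(1)\sim\frac13\log x$. Since $k$ has $O(x)$ prime factors, those above $x^3$ change $\phi(W)/W$ by a factor $1+O(x^{-2})$. Mertens' theorem then gives $\phi(W)/W\sim e^{-\gamma}/(3\log x)$. It follows that
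$$B\geq\frac{e^{-\gamma}}9-o(1)>\frac1{17}.$$

For the second sum, write $d=pe$, so that $e\in\cD$ and $p\nmid e$. Then $|\lambda_{pe}|\leq|\lambda_e|/(p-1)$. This is clear for $e>1$, and for $e=1$ it holds because $B\log p>\frac3{17}\log x>1$. It remains to note that $\sum_e|\lambda_e|=2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{orthogonal}]
For $\bd,\be\in\cT$, let $M(\bd,\be)$ be the mean of $\psi_\bd\psi_\be$ over a full period. If $p\nmid W$, then $p\nmid k$ and $p>x^3$, so the classes $-h_ik\pmod p$ are distinct. For $i\neq j$, the means of $\psi_{p,i}$, $\psi_{p,i}^2$, and $\psi_{p,i}\psi_{p,j}$ modulo $p$ are therefore $0$, $p-1$, and $-1$, respectively.

Fix $\bd\in\cT$ and put $m=|\bd|$. By the Chinese remainder theorem, $M(\bd,\be)$ is a product of these local means. In particular $M(\bd,\bd)=\phi(m)$, and $M(\bd,\be)=0$ unless $|\be|=m$. A tuple $\be$ with $|\be|=m$ is specified by assigning each prime factor of $m$ to one of the $r$ coordinates. Thus, by \eqref{few primes},
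\begin{align}\label{row}
\sum_{\be\neq\bd}|M(\bd,\be)|\leq\prod_{p\mid m}\big((p-1)+(r-1)\big)-\phi(m)\leq\big(\exp(r/x^2)-1\big)\phi(m),
\end{align}
which is $o(\phi(m))$. The same description shows that at most $r^{\omega(m)}\leq m$ tuples have product $m$, so $\#\cT\leq D^2$.

Next we pass from a full period to $\cA$. If $(q,kQ)=1$, then by M\"obius inversion each class modulo $q$ contains
$$\sum_{t\mid k}\mu(t)\Big(\frac k{2tQq}+O(1)\Big)=\frac Xq+O(2^{\omega(k)})$$
elements of $\cA$. The function $\psi_\bd\psi_\be$ is at most $D^2$ in absolute value, and it has the period $|\bd||\be|\leq D^2$, which is coprime to $kQ$. Consequently
\begin{align}\label{period}
\frac1X\sum_{\ell\in\cA}\psi_\bd(\ell)\psi_\be(\ell)=M(\bd,\be)+O\Big(\frac{D^42^{\omega(k)}}X\Big)=M(\bd,\be)+o(D^{-2}),
\end{align}
because $D^6=k^{3/4}$ and $X\geq k^{4/5-o(1)}$.

Write the left side of \eqref{period} as $\phi(|\bd|)1_{\bd=\be}+E(\bd,\be)$. The matrix $E$ is symmetric. By \eqref{row}, \eqref{period}, and the bound $\#\cT\leq D^2$, it satisfies $\sum_\be|E(\bd,\be)|=o(\phi(|\bd|))$ uniformly in $\bd$. Since $2|c_\bd c_\be|\leq c_\bd^2+c_\be^2$, we conclude that
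$$\Big|\sum_{\bd,\be}c_\bd c_\be E(\bd,\be)\Big|\leq\sum_\bd c_\bd^2\sum_\be|E(\bd,\be)|=o(1)\sum_\bd c_\bd^2\,\phi(|\bd|).$$
Expanding the square in the statement of the lemma completes the proof.
\end{proof}

\section{Concluding Remarks}

The inequality \eqref{first moment} explains the choice of coefficients in \cite{OA}. For any real $\lambda_d$ supported on $\cD$ with $\lambda_1=1$ and $\sum_d\lambda_d=0$, the Cauchy--Schwarz inequality gives
$$1=\Big(\sum_{d>1}\lambda_d\Big)^2\leq B\sum_d\lambda_d^2\,\phi(d)\log d,$$
with equality for the coefficients used above. So this step can accommodate about $B\log D$ forms, and no other choice of coefficients on $\cD$ lets it accommodate more. We have not tried to optimize the constant $1/100$.

The class $b$ in Lemma \ref{main} is arbitrary, and we chose it by plain averaging. The stronger bound of \cite[Theorem 2]{Sh} for moduli with few prime factors comes from making the corresponding choice by the Erd\H{o}s--Rankin construction. That refinement is not needed for Corollary \ref{cor}, and we do not reprove it. All of these bounds remain far from the conjecture of Granville and Pomerance \cite{GP} that $P(k)\gg\phi(k)\log^2k$.

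\begin{thebibliography}{99}

\bibitem{Cho} S. Chowla, \emph{On the least prime in an arithmetical progression}, J. Indian Math. Soc. (N.S.) \textbf{1} (1934), 1--3.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

\bibitem{Fo} K. Ford, B. Green, S. Konyagin, J. Maynard, and T. Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018), 65--105.

\bibitem{GPY} D. A. Goldston, J. Pintz, and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in tuples I}, Ann. of Math. (2) \textbf{170} (2009), 819--862.

\bibitem{GP} A. Granville and C. Pomerance, \emph{On the least prime in certain arithmetic progressions}, J. London Math. Soc. (2) \textbf{41} (1990), 193--200.

\bibitem{HLS} T. Haddad, S.-K. Leung, and C. Sabuncu, \emph{Visiting early at prime times}, arXiv:2408.11781.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

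\bibitem{LPS} J. Li, K. Pratt, and G. Shakan, \emph{A lower bound for the least prime in an arithmetic progression}, Q. J. Math. \textbf{68} (2017), 729--758.

\bibitem{Li} Yu. V. Linnik, \emph{On the least prime in an arithmetic progression. I. The basic theorem}, Mat. Sbornik N.S. \textbf{15(57)} (1944), 139--178.

\bibitem{Ma} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{Ma2} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{OA} OpenAI, \emph{Improved long gaps between primes}, preprint, 2026, \url{https://github.com/openai/LongGapsBetweenPrimes}.

\bibitem{Po} C. Pomerance, \emph{A note on the least prime in an arithmetic progression}, J. Number Theory \textbf{12} (1980), 218--223.

\bibitem{Ra} A. Radomskii, \emph{Additive complements to the primes and large gaps between Romanoff numbers}, arXiv:2610.14127.

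\bibitem{Sh} L. M. Shatunov, \emph{On a lower bound for the least prime in an arithmetic progression}, arXiv:2612.17770.

\end{thebibliography}

\end{document}
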